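\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\fp}{f.p.}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
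\newcommand{\cM}{\mathcal{M}}

\title[Derivative values of multiple Hurwitz zeta functions]{Derivative values of every order at nonpositive integers of multiple Hurwitz zeta functions of Shintani type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple zeta functions, Special values, Multiple polylogarithms, Root systems}
\subjclass[2020]{Primary 11M32, Secondary 11M41}

\begin{document}

\begin{abstract}
We study the multiple Hurwitz zeta function of an arbitrary matrix whose entries are zero or have positive real part. We determine its polar hyperplanes for generic shifts, and hence the directions along which a nonpositive integer point can be approached. Along all these directions we give a closed formula for the first derivative. We express the derivative of any order $k$ through multiple polylogarithms of weight at most $k$ and zeta functions with at most $k$ linear forms, and we show that $k$ forms are needed in general. This extends theorems of Rutard, which treat $k\le1$ under a positivity hypothesis. As an application, we determine the trivial zeros of the zeta function of every irreducible root system. In type $A_r$ this proves a conjecture of Rutard and Shinohara.
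\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $c=(c_{j,p})$ be an $m\times r$ matrix with no zero row and no zero column, each entry of which is zero or has positive real part. Let $x\in\RR_{>0}^r$ and $l_j(y):=\sum_p c_{j,p}y_p$. Our object is the meromorphic continuation of
\[
\zeta(c,x,s):=\sum_{y\in x+\ZZ_{\ge0}^r}\ \prod_{j=1}^m l_j(y)^{-s_j}.
\]
A point $-N\in\ZZ_{\le0}^m$ usually lies on several polar hyperplanes. One therefore chooses a direction $\theta\in\CC^m$ and studies
\[
\zeta^{(k)}(c,x,\underset{\theta}{-N}):=\partial_z^k\,\zeta(c,x,-N+z\theta)\big|_{z=0}.
\]

The subject goes back to Shintani \cite{Sh}, who considered positive matrices on the diagonal $s_1=\dots=s_m$. Komori \cite{Ko} expressed the values ($k=0$) in great generality by generalized Bernoulli numbers. The two main theorems of Rutard \cite{Ru} are explicit formulas for $k=0$ and $k=1$, when $c$ is the identity matrix followed by rows with \emph{no zero entry}. This hypothesis excludes the irreducible root systems of rank at least $3$, and the Euler--Zagier functions of depth at least $3$. Here we remove the hypothesis, treat every $k$, and find the optimal condition on $\theta$.

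Several related results are known. Au \cite{Au1,Au2} studied Witten zeta functions of rank three, and the vanishing at negative integers in any rank. Au and Onodera \cite{AO} computed the value and the derivative at $0$ of all Witten zeta functions. On the diagonal, and for real $c$, they also write the first derivative at nonpositive integers with finite-part integrals \cite[\S3]{AO}. Theorem \ref{th:B} starts from the multivariable form of this expansion and evaluates the integrals. Higher derivatives have been studied for special matrices, by Onodera \cite{On} in the Mordell--Tornheim case and by Saha \cite{Sa} in the Euler--Zagier case. Theorem \ref{th:C}(i) is an analogue of Saha's Laurent type expansion for an arbitrary matrix. As for the poles, Lopez \cite{Lo} restricted their possible directions, and Matuzas \cite{Ma} determined them for root systems, with factorized formulas for the residues.

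\subsection{Notation}
Let $\NN=\{1,2,\dots\}$, $E:=\{1,\dots,m\}$, $h_n:=\sum_{i=1}^n1/i$, and let $\gamma$ be Euler's constant. For $T\subseteq E$ we write $|s|_T:=\sum_{j\in T}s_j$, and $|s|:=|s|_E$. We use multi-index notation such as $t^s\frac{\dd t}{t}=\prod_jt_j^{s_j-1}\dd t_j$. We set $l_p^*(t):=\sum_jc_{j,p}t_j$. When $t$ is indexed by a subset of $E$, its missing coordinates are $0$. Finally,
\[
S_p:=\{j;\ c_{j,p}\ne0\},\quad A(J):=\{p;\ S_p\cap J\neq\emptyset\},\quad B(S):=\{p;\ S_p\subseteq S\}.
\]

\begin{definition}
Let $\emptyset\ne S\subseteq E$. A nonempty set $B\subseteq B(S)$ \emph{links} $S$ if one cannot split $S$ into two nonempty parts so that each $S_p$, $p\in B$, lies in one part. Let $\mu(S)\in\NN\cup\{\infty\}$ be the least size of such a set. Let $\cS(c)$ be the family of all $S$ which are linked by some $B$ with
\[
\operatorname{rank}(\text{columns of $c$ indexed by }B)<\operatorname{rank}(\text{rows of $c$ indexed by }S).
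\]
A direction $\theta$ is \emph{admissible} if $|\theta|_S\ne0$ for all $S\in\cS(c)$.
\end{definition}

\begin{definition}
For $J\subseteq E$ let $\cP_J:=\CC[y_p;\ p\in A(J)]$. We define a linear form $\zeta_J$ on $\cP_J$ by continuing the series
\[
\zeta_J(P;s):=\sum_{y_p\in x_p+\ZZ_{\ge0}\ (p\in A(J))}P(y)\prod_{j\in J}l_j(y)^{-s_j}.
\]
Thus $\zeta_\emptyset$ is the identity of $\CC$, $\zeta_{\{j\}}$ is a generalized Barnes zeta function, and $\zeta_E(1;s)=\zeta(c,x,s)$.
\end{definition}

For $a\in\ZZ_{\ge0}$ and small $u$, Erd\'elyi's formula reads
\begin{equation}\label{eq:g}
g_a(x_p,u):=\sum_{n\ge0}(n+x_p)^ae^{-(n+x_p)u}=\frac{a!}{u^{a+1}}+\sum_{k\ge0}\zeta(-a-k,x_p)\frac{(-u)^k}{k!},
\end{equation}
where $\zeta(-n,x_p)=-B_{n+1}(x_p)/(n+1)$. Let $\cR_T$ be the $\CC$-algebra generated by the $t_j^{\pm1}$, $j\in T$, and the inverses of the nonzero forms $l_p^*(t_T)$. For $R\in\cR_T$, we denote by $\Box R(s)$ the continuation of $\int_{[0,1]^T}R(t)t^s\frac{\dd t}t$ (see \S\ref{ss:sectors}).

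\begin{definition}
Let $J\subseteq J'\subseteq E$, $T=J'\setminus J$ and $t\in\RR_{>0}^T$. For a monomial $y^a\in\cP_{J'}$ set
\[
\Theta_J^{J'}(t)\,y^a:=\prod_{p\in A(J)}y_p^{a_p}e^{-y_pl_p^*(t)}\prod_{p\in A(J')\setminus A(J)}g_{a_p}(x_p,l_p^*(t)),
\]
and extend linearly. Let $\Theta_{J,n}^{J'}(t):\cP_{J'}\to\cP_J\otimes\cR_T$ be the coefficient of $\lambda^n$ in $\Theta_J^{J'}(\lambda t)$. By \eqref{eq:g} it is an explicit finite sum. Given $N\in\ZZ^m$, we set
\[
C_J^{J'}:=\frac{\Gamma(1+|s+N|_T)}{\prod_{j\in T}\Gamma(s_j)}\ \Box\,\Theta^{J'}_{J,|N|_T}\ :\ \cP_{J'}\longrightarrow\cP_J .
\]
In particular $C_J^J$ is the identity.
\end{definition}

\begin{definition}
Let $\KK=\QQ(c)$ be the field generated by the entries of $c$. Consider the convergent iterated integrals of forms $\dd v/(v-a)$, $a\in\KK$, along paths with endpoints in $\KK$. The space $\cH_k$ of \emph{multiple polylogarithms of weight at most $k$} is the $\KK$-span of the products of such integrals of total length at most $k$. We write $\cH_k[x]$ for the polynomials in $x$ with coefficients in $\cH_k$.
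\end{definition}

For an ordering $\sigma=(\sigma_1,\dots,\sigma_n)$ of a subset of $E$, put
\[
T_i:=\{\sigma_i,\dots,\sigma_n\},\qquad w_\sigma(\theta):=\prod_{i=1}^n\frac{\theta_{\sigma_i}}{|\theta|_{T_i}},\qquad t_{\sigma_i}=u_1\cdots u_i .
\]
After this substitution, $\CT_\sigma F$ denotes the constant term of $F(t)$ at $u=0$. We write $\CT_\sigma^{(i)}F$ for the constant term in all the variables except $u_i$.

\subsection{Main results}
Unless stated otherwise, $N\in\ZZ_{\ge0}^m$.

\begin{maintheorem}\label{th:A}
The poles of $\zeta(c,x,s)$ are simple and lie on the hyperplanes
\begin{equation}\label{eq:poles}
|s|_S=d,\qquad d\in\ZZ,\quad d\le|B(S)|,\quad\big(d\ge\mu(S)\ \text{ or }\ S\in\cS(c)\big).
\end{equation}
For almost all $x$, each of these hyperplanes is polar. If $\theta$ is admissible, then $z\mapsto\zeta(c,x,-N+z\theta)$ is regular at $0$ for all $x$. If it is not, then for almost all $x$ the line $-N+\CC\theta$ lies in the polar set.
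\end{maintheorem}

For the matrices of \cite{Ru}, the family $\cS(c)$ consists of the sets $B\cup\{r+1,\dots,m\}$ with $\emptyset\ne B\subsetneq\{1,\dots,r\}$. So exactly two of the $2^r$ conditions imposed there on $\theta$ can be dropped. The words ``almost all'' are needed, as the Euler--Zagier double zeta function shows.

For $|J|\le1$ consider the rational function of degree $0$
\[
\Omega_J(t):=\prod_{j\notin J}\frac{N_j!}{(-t_j)^{N_j}}\cdot\Theta^E_{J,|N|_{E\setminus J}}(t)\,1 .
\]
To each ordering $\sigma$ of $E$ we attach a number, a polynomial, and rational functions of one variable:
\[
b_\sigma:=\CT_\sigma\Omega_\emptyset,\qquad P_\sigma:=\CT_\sigma\Omega_{\{\sigma_1\}},\qquad R_{\sigma,i}:=\CT^{(i)}_\sigma\Omega_\emptyset\quad(2\le i\le m).
\]
All their coefficients lie in $\KK[x]$.

\begin{maintheorem}\label{th:B}
As rational functions of $\theta$, regular at every admissible direction,
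\begin{align}
\zeta(c,x,\underset{\theta}{-N})&=\sum_\sigma w_\sigma(\theta)\,b_\sigma,\label{eq:value}\\
\zeta'(c,x,\underset{\theta}{-N})&=\sum_\sigma w_\sigma(\theta)\Bigg[|\theta|\,\zeta'_{\{\sigma_1\}}(P_\sigma;-N_{\sigma_1})+b_\sigma\sum_{j=1}^m\theta_j\big(h_{N_{\sigma_1}}-h_{N_j}\big)\label{eq:der}\\
&\hspace{30mm}-\frac12\sum_{i=2}^m|\theta|_{T_i}\sum_{a}\res_{u=a}\frac{R_{\sigma,i}(u)\log(-u)}{u}\Bigg].\nonumber
\end{align}
Here $\log$ is the principal branch, and $a$ runs over the poles of $R_{\sigma,i}$ in $\CC^\times$. These are among the numbers $-c_{\sigma_{i-1},p}/c_{\sigma_i,p}$.
\end{maintheorem}

Formula \eqref{eq:value} is essentially Komori's \cite[Theorem 3.22]{Ko}. In contrast with the formula of \cite{Ru}, neither $\gamma$ nor logarithms of sums of entries appear in \eqref{eq:der}.

We now turn to all derivatives. Define linear forms $Z_J$ on $\cP_J$ by
\begin{equation}\label{eq:Z}
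Z_J:=\sum_{n\ge0}(-1)^n\sum_{J_0\subsetneq\dots\subsetneq J_n=J}\zeta_{J_0}\,C_{J_0}^{J_1}\cdots C_{J_{n-1}}^{J_n}.
\end{equation}

\begin{maintheorem}\label{th:C}
\emph{(i)} Let $N\in\ZZ^m$ be arbitrary. Then $\zeta(c,x,s)=\sum_{J\subseteq E}Z_J(C_J^E1)$, and $Z_J(P)\prod_{j\in J}\Gamma(s_j)$ is holomorphic at $s=-N$ for all $P\in\cP_J$.

\emph{(ii)} Let $N\in\ZZ_{\ge0}^m$ and $\theta\in\NN^m$. On the line $s=-N+z\theta$, the entries of $C_J^{J'}$ in the monomial bases are power series in $z$ whose $k$-th coefficient lies in $\cH_k[x]$. For all $k\ge0$,
\begin{equation}\label{eq:higher}
\zeta^{(k)}(c,x,\underset{\theta}{-N})=\partial_z^k\sum_{|J|\le k}Z_J(C_J^E1)\Big|_{z=0}.
\end{equation}
In particular this number is a finite sum of terms
\[
\eta\cdot\partial_z^i\zeta_J(y^a;-N+z\theta)\big|_{z=0},\qquad|J|\le k,\quad i\le k,\quad\eta\in\cH_{k-i}[x].
\]

\emph{(iii)} On the set of all admissible directions, $\zeta^{(k)}(c,x,\underset{\theta}{-N})\prod_{S\in\cS(c)}|\theta|_S$ is a homogeneous polynomial in $\theta$. Its coefficients are $\QQ$-linear combinations of the numbers \eqref{eq:higher}.
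\end{maintheorem}

The bound $|J|\le k$ does not depend on $m$ or $r$, and it cannot be lowered. To make this precise, call \emph{derivative value with $n$ forms} any function
\begin{equation}\label{eq:phi}
\varphi(x)=\partial_z^i\sum_{y\in x+\ZZ_{\ge0}^r}P(y)\prod_{j=1}^nl_j'(y)^{-z\theta_j'}\Big|_{z=0}\qquad(x\in\RR_{>0}^r),
\end{equation}
where $i\ge0$, $P\in\CC[y]$, $\theta_j'>0$, and the $l'_j$ are any linear forms with positive coefficients.

\begin{maintheorem}\label{th:D}
Assume that all entries of $c$ and $\theta$ are positive, that no two rows of $c$ are proportional, and that the entries of the first row are linearly independent over $\QQ$. Let $1\le k\le m$. Then $x\mapsto\zeta^{(k)}(c,x,\underset{\theta}{-N})$ is transcendental over the field generated by $\CC(x)$ and all derivative values with fewer than $k$ forms.
\end{maintheorem}

For instance, the second derivative is in general not an algebraic function of $x$ and of Barnes derivative values of any order. This is a statement about functions of $x$. We claim nothing about the transcendence of individual numbers.

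The zeta function $\zeta_\Delta$ of a root system $\Delta$ of rank $r$ is $\zeta(c,\mathbf 1,s)$, where the rows of $c$ express the positive coroots in the simple coroots. Theorems \ref{th:A}--\ref{th:C} thus apply in every rank. An \emph{ordered limit} at $-N$ is obtained by letting $s_j\to-N_j$ one variable at a time.

\begin{maintheorem}\label{th:E}
Let $\Delta$ be a reduced irreducible root system of rank $r$. The following are equivalent:
\begin{enumerate}
\item[(a)] all directional values of $\zeta_\Delta$ at $-N$ vanish;
\item[(b)] all ordered limits of $\zeta_\Delta$ at $-N$ vanish;
\item[(c)] $N_\alpha\ge1$ for every simple root $\alpha$, and $|N|\equiv r-1\pmod2$.
\end{enumerate}
\end{maintheorem}

For $\Delta=A_r$, the equivalence of (b) and (c) is the conjecture stated in the introduction of \cite{RS}. It is proved there that (c) makes three particular ordered limits vanish. A parity vanishing on the diagonal is proved in \cite{AO}.

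\subsection{Paper's layout}
In \S\ref{s:cont} we continue $\zeta_J$, factorize its residues and prove Theorem \ref{th:A}. Theorem \ref{th:B} is proved in \S\ref{s:first}, and Theorems \ref{th:C} and \ref{th:D} in \S\ref{s:higher}. In \S\ref{s:root} we specialize to root systems and prove Theorem \ref{th:E}. Two auxiliary results on rational functions with linear denominators are proved in \S\ref{s:annex}.

\section{Meromorphic continuation of \texorpdfstring{$\zeta(c,x,s)$}{zeta}}\label{s:cont}

\subsection{Sector decomposition}\label{ss:sectors}
We use the classical sectors of Hepp \cite{He}. Let $X$ be $[0,1]^n$ or $[0,\infty)\times[0,1]^{n-1}$. Call $F(u)$ \emph{tame} if it is a Laurent monomial times a smooth function on $X$ whose derivatives of all orders decay exponentially as $u_1\to\infty$. In one variable, $\fp\int F\frac{\dd u}u$ is the constant term at $w=0$ of $\int Fu^w\frac{\dd u}u$.

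\begin{lemma}\label{lem:mellin}
If $F$ is tame, then $M(w):=\int_XFu^w\frac{\dd u}u$ is meromorphic on $\CC^n$, with at most simple poles along $w_i=d$, $d\in\ZZ$. The residue there is the analogous integral, in the other variables, of the coefficient of $u_i^{-d}$ in $F$. Near $w=0$,
\[
w_1\cdots w_nM(w)=\CT F+\sum_iw_i\fp\int\CT^{(i)}F\,\frac{\dd u_i}{u_i}+O(\|w\|^2).
\]
\end{lemma}

\begin{proof}
Let $n=1$, and let $F_a$ be the Laurent coefficients of $F$. The integral over $[1,\infty)$ is entire, and for every $L$
\begin{equation}\label{eq:taylor}
\int_0^1Fu^w\frac{\dd u}u=\sum_{a<L}\frac{F_a}{w+a}+\int_0^1\Big(F-\sum_{a<L}F_au^a\Big)u^w\frac{\dd u}u .
\end{equation}
For general $n$ the coefficients and the remainder are tame, so we can apply this to each variable in turn. This gives the first two claims. By the residue formula, the restriction of $w_1\cdots w_nM$ to the $w_i$-axis is $w_i\int\CT^{(i)}F\,u_i^{w_i}\frac{\dd u_i}{u_i}$, which gives the last one.
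\end{proof}

Put $G_J(P;t):=\Theta_\emptyset^J(t)P=\sum_yP(y)\exp(-\sum_{j\in J}t_jl_j(y))$. When all $\Re(s_j)$ are large,
\[
\tilde\zeta_J(P;s):=\zeta_J(P;s)\prod_{j\in J}\Gamma(s_j)=\int_{\RR_{>0}^J}G_J(P;t)\,t^s\frac{\dd t}t .
\]
Split the domain into the sectors $t_{\sigma_1}\ge\dots\ge t_{\sigma_n}$, and substitute $t_{\sigma_i}=u_1\cdots u_i$. Then $t^s\frac{\dd t}t=u^w\frac{\dd u}u$ with $w_i=|s|_{T_i}$. If $\sigma_i$ is the first element of $S_p$ in the ordering, then
\begin{equation}\label{eq:unit}
l_p^*(t)=u_1\cdots u_i\,\big(c_{\sigma_i,p}+c_{\sigma_{i+1},p}u_{i+1}+c_{\sigma_{i+2},p}u_{i+1}u_{i+2}+\cdots\big),
\end{equation}
and the bracket has real part at least $\Re(c_{\sigma_i,p})>0$. The $l_p^*(t)$ stay in a region $|\arg u|\le\frac\pi2-\delta$. There $u^{a+1}e^{x_pu}g_a(x_p,u)$ is smooth up to $0$, and its derivatives grow polynomially. The remaining factor $\exp(-\sum_jt_jl_j(x))$ decays exponentially in $u_1$. Hence $G_J(P;\cdot)$ is tame on each sector. By \eqref{eq:unit}, each $R\in\cR_J$ is tame on each sector of $[0,1]^J$.

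So $\tilde\zeta_J(P;s)$ and $\Box R(s)$ are meromorphic, with at most simple poles along $|s|_S=d$, where $\emptyset\ne S\subseteq J$ and $d\in\ZZ$. The estimates are locally uniform for complex $x$ with $\Re(l_j(x))>0$ for all $j\in J$. Thus $\zeta_J(P;s)$ is holomorphic in such $x$.

\begin{proposition}\label{prop:local}
Let $F(t):=G_J(P;t)\prod_{j\in J}N_j!\,(-t_j)^{-N_j}$. Near $\varepsilon=0$ we have
\[
\zeta_J(P;-N+\varepsilon)=\sum_\sigma w_\sigma(\varepsilon)\phi_\sigma(\varepsilon),
\]
where $\sigma$ runs over the orderings of $J$, each $\phi_\sigma$ is holomorphic, and
\begin{align}
\phi_\sigma(\varepsilon)={}&\Big(1+\sum_j\varepsilon_j(\gamma-h_{N_j})\Big)\CT_\sigma F\label{eq:first}\\
&+\sum_i|\varepsilon|_{T_i}\fp\int\CT_\sigma^{(i)}F\,\frac{\dd u_i}{u_i}+O(\|\varepsilon\|^2).\nonumber
\end{align}
The ordered limit at $-N$ taken in the order $\sigma_n,\dots,\sigma_1$ equals $\CT_\sigma F$.
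\end{proposition}

\begin{proof}
The expansion follows from Lemma \ref{lem:mellin} and
\begin{equation}\label{eq:gamma}
1/\Gamma(-N_j+\varepsilon_j)=(-1)^{N_j}N_j!\,\varepsilon_j\big(1+(\gamma-h_{N_j})\varepsilon_j+O(\varepsilon_j^2)\big).
\end{equation}
Let $\varepsilon_{\sigma_n}\to0$, the other variables being generic. Then $w_\tau(\varepsilon)\to0$ unless $\tau_n=\sigma_n$, in which case it tends to $w_{(\tau_1,\dots,\tau_{n-1})}(\varepsilon)$. After $n$ such steps only $\phi_\sigma(0)$ remains.
\end{proof}

In particular $\zeta_J(P;-N+z\theta)$ is regular at $z=0$ when all $\theta_j>0$.

\subsection{Factorization of the residues}
Let $J\subseteq J'\subseteq J''$, $T=J'\setminus J$ and $S=J''\setminus J'$. Write $[\lambda^n]$ for the coefficient of $\lambda^n$. Then
\begin{align}
[\lambda^n]\,\Theta_J^{J''}(t_T,\lambda t_S)&=\Theta_J^{J'}(t_T)\,\Theta_{J',n}^{J''}(t_S),\label{eq:comp1}\\
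[\lambda^n]\,\Theta_{J,n'+n}^{J''}(t_T,\lambda t_S)&=\Theta_{J,n'}^{J'}(t_T)\,\Theta_{J',n}^{J''}(t_S).\label{eq:comp2}
\end{align}
Indeed, \eqref{eq:comp1} holds factor by factor, because
\[
g_a(x_p,u+\lambda v)=\sum_{k\ge0}g_{a+k}(x_p,u)\frac{(-\lambda v)^k}{k!}
\]
is the image of $y_p^ae^{-\lambda vy_p}$ under $y_p^b\mapsto g_b(x_p,u)$. Moreover $\Theta_J^{J''}(\nu t_T,\nu\lambda t_S)P$ is a Laurent monomial in $(\nu,\lambda)$ times a function holomorphic at $(0,0)$. Extracting its coefficient of $\nu^{n'+n}\lambda^n$ in the two possible orders gives \eqref{eq:comp2}.

\begin{lemma}\label{lem:res}
Let $\emptyset\ne S\subseteq J$ and $d\in\ZZ$. Either let $F=G_J(P;\cdot)$ and let $\cM$ be the Mellin transform over the orthant, or let $F\in\cR_J$ and $\cM=\Box$. Write
\[
[\lambda^{-d}]F(t_{J\setminus S},\lambda t_S)=\sum_\nu F_\nu(t_{J\setminus S})R_\nu(t_S),
\]
a finite sum with $F_\nu$ of the same kind as $F$, and $R_\nu\in\cR_S$ homogeneous of degree $-d$. Then $\cM F-\sum_\nu\cM F_\nu\cdot\Box R_\nu$ has no pole along $|s|_S=d$.
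\end{lemma}

\begin{proof}
Such a decomposition exists by \eqref{eq:comp1} in the first case, and by geometric series in the second. Only the sectors with $T_i=S$ for some $i$ contribute to the pole. They correspond to pairs formed by an ordering of $J\setminus S$ and an ordering of $S$.

In such a sector $u_i$ plays the role of $\lambda$. By Lemma \ref{lem:mellin}, the residue is the integral of
\[
\sum_\nu F_\nu(t_{J\setminus S})\,(u_1\cdots u_{i-1})^{-d}\,R_\nu(1,u_{i+1},u_{i+1}u_{i+2},\dots)
\]
against $\prod_{k\ne i}u_k^{|s|_{T_k}}\frac{\dd u_k}{u_k}$. On the hyperplane, $|s|_{T_k}-d=|s|_{T_k\setminus S}$ for $k<i$. So each term is a sector integral of $\cM F_\nu$ times the residue of a sector integral of $\Box R_\nu$. It remains to sum over the pairs of orderings.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}
Fix $S$. For $R\in\cR_S$ homogeneous of degree $-d$, let $\langle R\rangle$ be the residue of $\Box R/\prod_{j\in S}\Gamma(s_j)$ along $|s|_S=d$. In this subsection the $l_p^*$ are restricted to $\CC^S$.

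\begin{lemma}\label{lem:period}
Let $B\subseteq B(S)$.
\begin{enumerate}
\item[(i)] If $B$ does not link $S$, then $\langle Q/\prod_{p\in B}(l_p^*)^{a_p}\rangle=0$ for every homogeneous polynomial $Q$ and all $a_p\ge0$.
\item[(ii)] If $B$ links $S$, then $\langle1/\prod_{p\in B}l_p^*\rangle\ne0$.
\item[(iii)] If $\langle R\rangle=0$, then $\langle\partial R/\partial t_j\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $|S|=1$, then $B=\emptyset$, so $d\le0$ and $1/\Gamma(d)=0$. Otherwise choose a splitting $S=S'\sqcup S''$ compatible with $B$. For a monomial $Q$, the integral is the product of an integral over $[0,1]^{S'}$ and one over $[0,1]^{S''}$. Neither has a pole along $|s|_S=d$.

(ii) Put $s_j^0:=\sum_{p\in B,\,j\in S_p}1/|S_p|>0$, so that $|s^0|_S=|B|=d$. If $\emptyset\ne U\subsetneq S$, some $S_p$ with $p\in B$ meets both $U$ and $S\setminus U$. Hence $|s^0|_U>\#\{p\in B;\ S_p\subseteq U\}$. By \eqref{eq:unit}, the sector integrals which give the residue converge absolutely when $\Re(s)=s^0$ and $|s|_S=d$. They add up to the integral of $t^s/\prod_{p\in B}l_p^*(t)$ for a Haar measure on $\RR_{>0}^S/\RR_{>0}$. As a function of $\Im(s)$, this is the Fourier transform of a nonzero integrable function. So it does not vanish identically.

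(iii) Integration by parts shows that $\Box(\partial R/\partial t_j)(s)+(s_j-1)\Box R(s-e_j)$ does not depend on $s_j$, where $e_j$ is the $j$-th basis vector. It therefore has no pole along $|s|_S=d+1$. Thus $\langle\partial R/\partial t_j\rangle(s)=-\langle R\rangle(s-e_j)$.
\end{proof}

By Lemma \ref{lem:res} and \eqref{eq:comp1}, the residue of $\zeta(c,x,s)$ along $|s|_S=d$ is $\zeta_{E\setminus S}(Q;s)$. Here we put $y_p=x_p$ for $p\in B(S)$ in the polynomial
\[
Q(y_1,\dots,y_r):=\Big\langle[\lambda^{-d}]\,\frac{\exp(-\lambda\sum_{p=1}^ry_pl_p^*)}{\prod_{p\in B(S)}(1-e^{-\lambda l_p^*})}\Big\rangle .
\]
Let $n:=|B(S)|-d$. If $n<0$ then $Q=0$, so assume $n\ge0$. Let $V$ be the span of $l_1^*,\dots,l_r^*$. Its dimension is the rank of the rows indexed by $S$. Put
\[
\Lambda(f):=\Big\langle f\Big/\prod_{p\in B(S)}l_p^*\Big\rangle\qquad(f\in\Sym^nV).
\]
The coefficients of $Q$ are values of $\Lambda$, and its part of degree $n$ is $\Lambda((-\sum_py_pl_p^*)^n)/n!$. Since $n$-th powers span $\Sym^nV$, we have $Q\ne0$ if and only if $\Lambda\ne0$. We claim that this happens exactly when $d\ge\mu(S)$ or $S\in\cS(c)$.

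Suppose that $\Lambda(f)\ne0$. By Lemma \ref{lem:pfd}, $f/\prod_{p\in B(S)}l_p^*$ is a linear combination of fractions $f_0/\prod_{p\in B}(l_p^*)^{a_p}$ of degree $-d$. In each of them $a_p\ge1$, the $l_p^*$ with $p\in B$ are independent, and $f_0$ is a monomial in a basis of a complement of their span in $V$. By Lemma \ref{lem:period}(i), one of these sets $B$ links $S$. If $S\notin\cS(c)$, its forms span $V$. Then $f_0=1$ and $d=\sum_pa_p\ge\mu(S)$.

Conversely, if $d\ge\mu(S)$, enlarge a smallest linking set to a linking set $B$ of size $d$. By Lemma \ref{lem:period}(ii), $\Lambda(\prod_{p\in B(S)\setminus B}l_p^*)\ne0$. If $d<\mu(S)$ and $S\in\cS(c)$, choose a linking set $B$ and $v\in V$ outside the span of the $l_p^*$, $p\in B$. There is a constant vector field $\partial$ with $\partial v=1$ and $\partial l_p^*=0$ for $p\in B$. Applying $\partial^{|B|-d}$ and Lemma \ref{lem:period}(ii) and (iii), we get $\langle v^{|B|-d}/\prod_{p\in B}l_p^*\rangle\ne0$. This is a value of $\Lambda$, so the claim holds. In particular all poles lie on \eqref{eq:poles}.

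Now take a hyperplane \eqref{eq:poles}, and a generic point $s$ on it where $Q\ne0$. The residue at $s$ is a real-analytic function of $x$. Applying to it the differences $\psi(x)\mapsto\psi(x)-\psi(x+e_p)$ for all $p\in A(E\setminus S)$ gives $Q(x)\prod_{j\notin S}l_j(x)^{-s_j}$, which is not identically zero. So the residue vanishes only on a null set of $x$. There are countably many hyperplanes, so all are polar for almost all $x$.

The hyperplanes \eqref{eq:poles} through $-N$ have $d\le0<\mu(S)$. They are thus exactly the $|s+N|_S=0$ with $S\in\cS(c)$. This proves the last assertion of the theorem. It also shows that
\[
H(\varepsilon):=\zeta(c,x,-N+\varepsilon)\prod_{S\in\cS(c)}|\varepsilon|_S
\]
is holomorphic at $0$. Let $H_i$ be its homogeneous parts and $\kappa:=|\cS(c)|$. By Proposition \ref{prop:local}, $H(z\theta)=O(z^\kappa)$ for positive $\theta$, so $H_i=0$ for $i<\kappa$. Therefore $\zeta(c,x,-N+z\theta)$ is regular at $0$ for every admissible $\theta$, and
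\begin{equation}\label{eq:rational}
\zeta^{(k)}(c,x,\underset{\theta}{-N})=k!\,H_{\kappa+k}(\theta)\Big/\prod_{S\in\cS(c)}|\theta|_S .
\end{equation}
This completes the proof.\qed

\section{Computation of the values and first derivative values}\label{s:first}

\subsection{A finite-part integral}

\begin{lemma}\label{lem:fp}
If $R\in\CC(u)$ has no pole on $(0,\infty)$, then
\[
\fp\int_0^1R(u)\frac{\dd u}u+\fp\int_0^1R(1/u)\frac{\dd u}u=-\sum_{a\ne0}\res_{u=a}\frac{R(u)\log(-u)}u .
\]
\end{lemma}

\begin{proof}
Both sides vanish for Laurent polynomials and for $R=1/(1+u)$. So we may assume $R(0)=R(\infty)=0$. The left side is then $\int_0^\infty R\frac{\dd u}u$, and a keyhole contour gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}
By \eqref{eq:rational} we may assume that $\theta$ is positive. Apply Proposition \ref{prop:local} with $J=E$, $P=1$ and $\varepsilon=z\theta$. The constant term of $F$ in $u_1$ is $\Omega_\emptyset$. Hence $\CT_\sigma F=b_\sigma$, and $\CT^{(i)}_\sigma F=R_{\sigma,i}$ for $i\ge2$. This gives \eqref{eq:value}, and \eqref{eq:unit} locates the poles of $R_{\sigma,i}$. It remains to evaluate the finite parts in \eqref{eq:first}.

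Let $i=1$ and $j=\sigma_1$. Taking first the constant term in $u_2$ by means of \eqref{eq:comp1}, we find
\[
\CT_\sigma^{(1)}F=N_j!\,(-u_1)^{-N_j}G_{\{j\}}(P_\sigma;u_1).
\]
Its Mellin transform is $(-1)^{N_j}N_j!\,\Gamma(-N_j+w)\,\zeta_{\{j\}}(P_\sigma;-N_j+w)$, and has residue $b_\sigma$ at $w=0$. By \eqref{eq:gamma}, the finite part equals
\[
\zeta'_{\{j\}}(P_\sigma;-N_j)-(\gamma-h_{N_j})\,b_\sigma .
\]
Together with the first line of \eqref{eq:first}, this gives the first line of \eqref{eq:der}.

Let $i\ge2$, and let $\sigma'$ be obtained from $\sigma$ by exchanging $\sigma_{i-1}$ and $\sigma_i$. The sets $T_k$ with $k\ne i$ do not change, so $w_\sigma(\theta)|\theta|_{T_i}$ is the same for $\sigma$ and $\sigma'$. The coordinates that change are
\[
u'_{i-1}=u_{i-1}u_i,\qquad u'_i=1/u_i,\qquad u'_{i+1}=u_iu_{i+1}\quad(\text{if }i<m).
\]
For fixed $u_i>0$ this only rescales the other variables, so it preserves their constant terms. Hence $R_{\sigma',i}(u)=R_{\sigma,i}(1/u)$. Lemma \ref{lem:fp} evaluates the sum of the two finite parts, and we assign half of it to each of $\sigma$ and $\sigma'$. This is the second line of \eqref{eq:der}.\qed

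\section{Computation of the higher derivative values}\label{s:higher}

\subsection{Taylor coefficients of \texorpdfstring{$C_J^{J'}$}{C}}

\begin{proposition}\label{prop:polylog}
Let $R\in\cR_T$ be homogeneous of degree $0$ with coefficients in $\KK$, and let $\theta\in\NN^T$. Then $z^{|T|}\Box R(z\theta)$ is a power series in $z$ whose $k$-th coefficient lies in $\cH_k$.
\end{proposition}

\begin{proof}
We work in one sector, with $w_i=z|\theta|_{T_i}$. The function $R$ does not depend on $u_1$. Apply \eqref{eq:taylor} with $L=1$ to every variable. Then $z^{|T|}$ times the sector integral becomes a finite sum of terms
\[
\rho(z)\,z^{|I|}\int_{[0,1]^I}\psi(u)\prod_{i\in I}u_i^{w_i}\,\dd u_i,\qquad I\subseteq\{2,\dots,|T|\}.
\]
Here $\rho\in\QQ(z)$ is regular at $0$, and $\psi\in\KK(u)$ is regular on the cube. The denominator of $\psi$ is a product of initial segments of the brackets in \eqref{eq:unit}. So the $k$-th coefficient is a $\QQ$-linear combination of absolutely convergent integrals
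\[
\int_{[0,1]^I}\psi(u)\prod_{i\in I}(\log u_i)^{n_i}\,\dd u_i,\qquad d:=|I|+\sum_in_i\le k .
\]

Put $v_i:=\prod_{i'\in I,\,i'\le i}u_{i'}$ for all $i$. The coordinates $(v_i)_{i\in I}$ range over a simplex, and the Jacobian is a Laurent monomial. An initial segment becomes $(c_{\sigma_i,p}v_i+\dots+c_{\sigma_{i'},p}v_{i'})/v_i$. Finally write each factor $-\log u_i$ as $\int_{v_i}^{v_{i-1}}\dd v/v$. We obtain an absolutely convergent integral over a rational convex polytope of dimension $d$. The integrand is rational over $\KK$, and its denominator is a product of affine forms with nonnegative real part. By Proposition \ref{prop:polytope} the integral lies in $\cH_d$.
\end{proof}

\subsection{Proof of Theorem \ref{th:C}}
(i) The argument is modelled on the Birkhoff factorization of renormalization theory \cite{CK}. Definition \eqref{eq:Z} is the solution of the triangular system
\[
\zeta_{J'}=\sum_{J\subseteq J'}Z_JC_J^{J'}\qquad(J'\subseteq E),
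\]
which gives the stated identity. Put
\[
\tilde Z_J:=Z_J\prod_{j\in J}\Gamma(s_j),\qquad\tilde C_J^{J'}:=C_J^{J'}\prod_{j\in J'\setminus J}\Gamma(s_j).
\]
The same system then holds with tildes. We show by induction on $|J''|$ that $\tilde Z_{J''}$ is holomorphic at $-N$. This is clear for $J''=\emptyset$. In general
\[
\tilde Z_{J''}=\tilde\zeta_{J''}-\sum_{J\subsetneq J''}\tilde Z_J\tilde C_J^{J''},
\]
and the $\tilde Z_J$ on the right are holomorphic by induction. So near $-N$ the only possible poles are simple ones along $|s+N|_S=0$, with $\emptyset\ne S\subseteq J''$.

Fix such an $S$, and let $J':=J''\setminus S$. Write $\equiv$ when a difference has no pole along this hyperplane. Lemma \ref{lem:res}, together with \eqref{eq:comp1} and \eqref{eq:comp2}, gives
\[
\tilde\zeta_{J''}\equiv\tilde\zeta_{J'}\tilde C_{J'}^{J''},\qquad\tilde C_J^{J''}\equiv\tilde C_J^{J'}\tilde C_{J'}^{J''}\quad(J\subseteq J').
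\]
We have used that the factors $\Gamma(1+|s+N|_T)$ on the two sides agree on the hyperplane. If $J\not\subseteq J'$, then $\tilde C_J^{J''}$ is independent of some $s_j$ with $j\in S$, so $\tilde C_J^{J''}\equiv0$. Therefore
\[
\tilde Z_{J''}\equiv\Big(\tilde\zeta_{J'}-\sum_{J\subseteq J'}\tilde Z_J\tilde C_J^{J'}\Big)\tilde C_{J'}^{J''}=0 .
\]
As this holds for every $S$, $\tilde Z_{J''}$ is holomorphic at $-N$.

(ii) Let $T=J'\setminus J$. The entries of $t^{-N}\Theta^{J'}_{J,|N|_T}(t)$ are $\QQ[x]$-linear combinations of functions $R$ as in Proposition \ref{prop:polylog}. On the line $s=-N+z\theta$, the gamma factor of $C_J^{J'}$ is the product of $z^{|T|}$, a polynomial in $\QQ[z]$, and
\[
\frac{\Gamma(1+z|\theta|_T)}{\prod_{j\in T}\Gamma(1+z\theta_j)}=\exp\Big(\sum_{n\ge2}\frac{\zeta(n)}n\Big(|\theta|_T^n-\sum_{j\in T}\theta_j^n\Big)(-z)^n\Big).
\]
Since $\zeta(n)\in\cH_n$ and $\cH_i\cH_{i'}\subseteq\cH_{i+i'}$, the claim on $C_J^{J'}$ follows. By (i) and \eqref{eq:gamma} we have $Z_J(P)=O(z^{|J|})$, which proves \eqref{eq:higher}. The last claim follows from \eqref{eq:Z} and Leibniz's rule, all factors being regular at $z=0$.

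(iii) Use \eqref{eq:rational} and Lagrange interpolation on a grid in $\NN^m$.\qed

\subsection{Proof of Theorem \ref{th:D}}
The function $\varphi_0(x):=\zeta^{(k)}(c,x,\underset{\theta}{-N})$ has the form \eqref{eq:phi}, with $P=\prod_jl_j^{N_j}$. Suppose that it is algebraic over the field in question. Then there are derivative values $\varphi_1,\dots,\varphi_e$ with fewer than $k$ forms, and a polynomial $\Phi(x,Y_0,\dots,Y_e)$, such that
\[
\Phi(x,\varphi_0,\dots,\varphi_e)=0,\qquad\partial_{Y_0}\Phi(x,\varphi_0,\dots,\varphi_e)\ne0 .
\]
Fix $x^0\in\RR_{>0}^r$ at which the second function is nonzero. Let $\Phi_\nu\in\CC$ be the value of $\partial_{Y_\nu}\Phi$ at this point.

Let $l_1,\dots,l_m,l_{m+1},\dots,l_{m'}$ represent the proportionality classes of all the forms involved, and put $X_j:=\log l_j(y)$. For $\varphi$ as in \eqref{eq:phi} set
\[
\varphi^\flat(y):=P(y)\Big(-\sum_j\theta'_j\log l'_j(y)\Big)^i\in\CC[y,X].
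\]
For every $L\in\NN$, inclusion--exclusion gives
\[
\varphi(x)=\sum_{n\in\{0,\dots,L-1\}^r}\varphi^\flat(x+n)-\sum_{\emptyset\ne A\subseteq\{1,\dots,r\}}(-1)^{|A|}\varphi\Big(x+L\sum_{p\in A}e_p\Big).
\]
All forms have positive coefficients. So by \S\ref{ss:sectors}, the last sum is holomorphic on any given ball of $\CC^r$ once $L$ is large. Thus $\varphi$ continues along every path which avoids the locally finite family of hyperplanes $l_j(x+n)=0$, $n\in\ZZ_{\ge0}^r$.

Fix $n$. By the hypothesis on the first row, the hyperplane $l_1(x+n)=0$ occurs only once in this family. Continue $q$ times along a meridian of this hyperplane based at $x^0$. The only effect is to replace $X_1$ by $X_1+2\pi\mathrm{i}q$ in the single term $\varphi^\flat(x^0+n)$. The relation $\Phi=0$ persists for all $q\in\ZZ$. It is polynomial in $q$, so we may differentiate it at $q=0$. We find that
\[
\Psi(y):=\sum_{\nu=0}^e\Phi_\nu\,\partial_{X_1}\varphi_\nu^\flat(y)
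\]
vanishes at $y=x^0+n$, for every $n\in\ZZ_{\ge0}^r$.

On a ray $y=x^0+\tau v$ with $v\in\NN^r$, the function $\Psi$ is a polynomial in $\log\tau$ whose coefficients are meromorphic at $\tau=\infty$. If it were not zero, its leading term would prevent it from vanishing at all large integers $\tau$. So $\Psi$ vanishes on these rays, and by density on $x^0+\RR_{>0}^r$. The $X_j$ have independent monodromies, hence are algebraically independent over $\CC(y)$. Therefore $\Psi=0$ in $\CC[y,X]$.

For $\nu\ge1$, the polynomial $\varphi_\nu^\flat$ involves fewer than $k$ of the $X_j$. So the coefficient of $X_2\cdots X_k$ in $\Psi$ is $\Phi_0(-1)^kk!\,\theta_1\cdots\theta_k\prod_jl_j^{N_j}\ne0$, a contradiction.\qed

\section{Application: zeta functions of root systems}\label{s:root}

\subsection{First derivative values}

\begin{corollary}
Let $c$ have nonnegative integer entries, and let $\theta\in\QQ^m$ be admissible. Then $\zeta'(c,\mathbf1,\underset{\theta}{-N})$ lies in the $\QQ$-span of
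\[
1,\qquad\log q,\qquad\zeta'(-a,b/q)\quad(0\le a<|N|+r,\ 1\le b\le q),
\]
where $q$ runs over the nonzero entries of $c$. For every root system $q\le6$. For $A_r$ and for the Euler--Zagier functions, only $1$ and the $\zeta'(-a)$ are needed.
\end{corollary}

\begin{proof}
By \eqref{eq:rational} and interpolation we may assume $\theta\in\NN^m$. The residues in \eqref{eq:der} lie in the span of $1$ and the $\log q$. Let $j=\sigma_1$, and write $\zeta_{\{j\}}(P_\sigma;s)=\sum_{n\ge1}f(n)n^{-s}$. The series $\sum_nf(n)X^n$ is a $\QQ$-linear combination of products $\prod_{p\in A(\{j\})}\sum_{y\ge1}y^{a_p}X^{c_{j,p}y}$. So it is a rational function, bounded at infinity, and each of its poles is a root of some $X^{c_{j,p}}-1$ with $c_{j,p}\neq0$. The poles have order at most $\deg P_\sigma+|A(\{j\})|\le|N|-N_j+r$.

By partial fractions, $f$ is a sum of rational quasi-polynomials of degree less than $|N|-N_j+r$, each having a nonzero entry $q$ as a period. We conclude with $\sum_{n\equiv b\ (q)}n^{i-s}=q^{i-s}\zeta(s-i,b/q)$.
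\end{proof}

\begin{example}
As a check, take $A_3$ with $N=0$ and $\theta=\mathbf1$. Only the Barnes terms of \eqref{eq:der} contribute. They add up to the derivative at $0$ of a series $\sum_nf(n)n^{-s}$. Grouped according to $\sigma_1$, the contributions to $f(n)$ are
\begin{gather*}
\tfrac{n^2}{10}+\tfrac{5n}{12}+\tfrac{25}{72}\ \text{ for each of }\alpha_1,\alpha_3,\qquad\tfrac{3n^2}{10}+\tfrac{2n}3+\tfrac{11}{36}\ \text{ for }\alpha_2,\\
\tfrac{1-n^2}2\ \text{ for each root of height }2,\qquad\tfrac{(n-1)(n-2)}2\ \text{ for the highest root}.
\end{gather*}
Their sum is $3$. We get $3\zeta'(0)=-\frac32\log2\pi$, the value found in \cite{Au1}.
\end{example}

\subsection{Proof of Theorem \ref{th:E}}
The case $r=1$ is classical, so let $r\ge2$. We regard the forms $l_j$ as the positive roots of the dual system, with simple roots $l_p=y_p$ for $1\le p\le r$. Put $P:=\prod_jl_j^{N_j}$.

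By Proposition \ref{prop:local}, the ordered limits at $-N$ are the $b_\sigma$. By its proof, they are also the iterated limits of the rational function \eqref{eq:value}. Hence (a) and (b) both say that all $b_\sigma$ vanish.

Assume (c). The number $b_\sigma$ is a multiple of $\CT_\sigma\big(t^{-N}\prod_pg_0(1,l_p^*(t))\big)$, and $g_0(1,u)=-\frac12+\frac12\coth\frac u2$. Expand the product. The variable $t_p$, $p\le r$, occurs only in $l_p^*$. So a term whose $p$-th factor is $-\frac12$ is homogeneous of degree $-N_p\ne0$ in $t_p$, and has no constant term. The remaining term has parity $(-1)^{|N|+r}=-1$ under $t\mapsto-t$, and has no constant term either. Thus $b_\sigma=0$.

For the converse we isolate integrals of $P$ over simplices.

\begin{lemma}\label{lem:simplex}
Let $B\subsetneq\{1,\dots,r\}$, and let $\beta=\sum_p\beta_py_p$ be a non-simple positive root with $\beta_p>0$ for $p\in B$. For $y_p\ge0$, $p\notin B$, set
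\[
Q:=\int_{\{y_p\le0\ (p\in B),\ \beta(y)\ge0\}}P(y)\prod_{p\in B}\dd y_p .
\]
Then $Q$ is a homogeneous polynomial of degree $|N|+|B|$. Let $\mathfrak z$ be the linear form sending $\prod_{p\notin B}y_p^{a_p}$ to $\prod_{p\notin B}\zeta(-a_p)$. Then $\mathfrak z(Q)$ is a $\ZZ$-linear combination of the $b_\sigma$.
\end{lemma}

\begin{proof}
We have $\zeta_\Delta(-N+s)=\zeta_E(P;s)$. Comparing ordered limits in Proposition \ref{prop:local} gives $b_\sigma=\CT_\sigma G_E(P;t)$. For $B'\subseteq B$, choose an ordering $\sigma(B')$ which lists first the simple roots $y_p$ with $p\notin B'$, then $\beta$, then the other roots. We show that
\[
\sum_{B'\subseteq B}(-1)^{|B'|}\CT_{\sigma(B')}G_E(P;t)=\mathfrak z(Q)
\]
for any polynomial $P$. By linearity let $P=y^a$.

By \eqref{eq:unit}, the variables after $\tau:=t_\beta$ may be set to $0$. The $p$-th factor of $G_E$ becomes $g_{a_p}(1,\beta_p\tau)$ if $p\in B'$, and $g_{a_p}(1,t_p+\beta_p\tau)$ otherwise. Expand the latter in powers of $\tau$ and take the constant term in $t_p$. This gives $\sum_k\zeta(-a_p-k)(-\beta_p\tau)^k/k!$, which is \eqref{eq:g} without its polar term. So with $\ell:=\sum_{p\notin B}\beta_py_p$ and $n:=\sum_{p\in B}(a_p+1)$, the alternating sum equals
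\begin{multline*}
(-1)^{|B|}\,[\tau^0]\prod_{p\in B}\frac{a_p!}{(\beta_p\tau)^{a_p+1}}\cdot\mathfrak z\Big(e^{-\tau\ell}\prod_{p\notin B}y_p^{a_p}\Big)\\
=\mathfrak z\Big((-1)^{n-|B|}\frac{\ell^n}{n!}\prod_{p\in B}\frac{a_p!}{\beta_p^{a_p+1}}\prod_{p\notin B}y_p^{a_p}\Big).
\end{multline*}
By Dirichlet's integral, the last polynomial is $Q$.
\end{proof}

For a node $q$ of the Dynkin diagram, let $W_q$ be the group generated by the other simple reflections. Let $\beta^{(q)}$ be the image of $y_q$ under the longest element of $W_q$. It is the $W_q$-dominant element of the orbit of $y_q$. It has full support, for otherwise it would pair negatively with a simple coroot adjacent to its support. The longest element permutes the $y_p$, $p\ne q$, and changes their sign. So
\[
\mathcal C_q:=\{y;\ y_p\le0\ (p\ne q),\ \beta^{(q)}(y)\ge0\}
\]
is a closed Weyl chamber. In particular $P$ does not change sign on $\mathcal C_q$.

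Assume that (c) fails. By Lemma \ref{lem:simplex} it suffices to find $B$ and $\beta$ with $\mathfrak z(Q)\ne0$.

Suppose first that $|N|+r$ is even. Take any $q$, let $B$ be its complement and $\beta=\beta^{(q)}$. Then $Q=Q(e_q)\,y_q^{|N|+r-1}$, where $Q(e_q)\ne0$ is the integral of $P$ over a section of $\mathcal C_q$. The exponent is odd, so $\mathfrak z(Q)\ne0$.

Suppose now that $|N|+r$ is odd, so that $N_i=0$ for some $i\le r$. We take for $B$ the complement of a pair $\{i,q\}$. The degree $D=|N|+r-2$ of $Q$ is odd, so every monomial of $Q$ has an even exponent. By the trivial zeros of Riemann's zeta function,
\[
\mathfrak z(Q)=-\tfrac12\,\zeta(-D)\,\big(Q(e_q)+Q(e_i)\big),\qquad\zeta(-D)\ne0 .
\]
If $N_i=0$ and $\beta$ agrees with $\beta^{(q)}$ on $y_i=0$, then $Q(e_q)\ne0$. Indeed, it is the integral of $P$ over a section of the wall $y_i=0$ of $\mathcal C_q$, and no factor of $P$ vanishes identically on this wall. There are three cases.

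\begin{enumerate}
\item[1)] $N_q\ge1$ for some $q\le r$. Take this $q$, any $i\le r$ with $N_i=0$, and $\beta=\beta^{(q)}$. Then $Q(e_q)\ne0$, while $Q(e_i)=0$ because $y_q$ divides $P$.
\item[2)] $r=2$ and $N_1=N_2=0$. Then $Q=P$, which is positive at $e_1$ and $e_2$.
\item[3)] $r\ge3$ and $N_1=\dots=N_r=0$. Let $q$ be the branch node, or the short end of the multiple bond, or any node if neither exists. Each node $p\ne q$ has at most two neighbours, and each of them pairs to $-1$ with the coroot of $y_p$. Hence $y_1+\dots+y_r$ is $W_q$-dominant. It is also obtained from $y_q$ by reflections in $W_q$, adding one node at a time. So it equals $\beta^{(q)}$. Let $i\ne q$ be an end node, and take the root $\beta=\sum_{p\ne i}y_p$. Then $Q(e_q)\ne0$. At $e_i$ the domain of integration is a point and $B\ne\emptyset$, so $Q(e_i)=0$.
\end{enumerate}
In each case $\mathfrak z(Q)\ne0$.\qed

\section{Annex}\label{s:annex}

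\begin{lemma}\label{lem:pfd}
Consider a fraction in $d$ variables, over any field, whose denominator is a product of affine forms $\ell_i$. It is a linear combination of terms $X_1^{a_1}\cdots X_d^{a_d}$, $a_i\in\ZZ$. In each term $(X_1,\dots,X_d)$ is a system of affine coordinates, and every $X_i$ with $a_i<0$ is one of the given forms. If the $\ell_i$ are linear, the $X_i$ can be taken linear.
\end{lemma}

\begin{proof}
Suppose that the forms in a denominator satisfy a nontrivial relation $\sum_i\alpha_i\ell_i=\alpha$ with $\alpha$ a scalar. If $\alpha\ne0$, multiply by $1=\sum_i\alpha_i\ell_i/\alpha$. This lowers the degree of the denominator. If $\alpha=0$, let $i_0$ be the least index with $\alpha_{i_0}\ne0$, and multiply by $1=-\sum_{i>i_0}\alpha_i\ell_i/(\alpha_{i_0}\ell_{i_0})$. This keeps the degree and increases the exponent vector lexicographically. So the process ends with denominators whose forms have independent linear parts. Complete these forms to coordinates and expand the numerators.
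\end{proof}

The next integrals are of the type studied by Aomoto \cite{Ao}. The proof adapts his idea of differentiating with respect to a hyperplane.

\begin{proposition}\label{prop:polytope}
Let $\Pi\subset\RR^d$ be a convex polytope with rational vertices, and $Q\in\KK[v]$. Let $\ell_1,\dots,\ell_n$ be nonzero affine forms over $\KK$ with $\Re(\ell_i)\ge0$ on $\Pi$. If $Q/(\ell_1\cdots\ell_n)$ is integrable on $\Pi$, then its integral lies in $\cH_d$.
\end{proposition}

\begin{proof}
Let $\cL_d$ be the span of the functions $\eta\,\rho(\lambda)I(\lambda)$ of the following kind. The function $\rho\in\KK(\lambda)$ has its finite poles in $\KK$. The function $I$ is an iterated integral of length $i\le d$ of forms $\dd v/(v-a)$, $a\in\KK$, from a point of $\KK$ to $\lambda$. Finally $\eta\in\cH_{d-i}$. We use two standard properties of hyperlogarithms (see \cite[\S2]{Pa}):
\begin{enumerate}
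\item[(H1)] every element of $\cL_{d-1}$ has a primitive in $\cL_d$;
\item[(H2)] at $\lambda=0$ and $\lambda=\infty$, every element of $\cL_d$ expands in powers of $\lambda$ and $\log\lambda$ with coefficients in $\cH_d$. In particular a finite limit there lies in $\cH_d$.
\end{enumerate}

Call an affine form $\ell(v)+\delta\lambda$ over $\KK$ \emph{good} if $\delta\in\{0,1\}$ and its real part is positive for $v\in\Pi$ and $\Re(\lambda)>0$. We claim that if $R$ is an element of $\KK[v,\lambda]$ divided by a product of good forms, then $F(\lambda):=\int_\Pi R\,\dd v$ lies in $\cL_d$. The proposition follows from this claim. Indeed $|\ell_i+\lambda|\ge|\ell_i|$ for $\lambda>0$, so by dominated convergence our integral is the limit of $\int_\Pi Q/\prod_i(\ell_i+\lambda)$ as $\lambda\to0^+$, and (H2) applies.

We prove the claim by induction on $d$, the case $d=0$ being clear. Apply Lemma \ref{lem:pfd} over $\KK(\lambda)$. Its proof divides only by affine functions of $\lambda$ over $\KK$, so we may assume $R=X_1^{a_1}\cdots X_d^{a_d}$.

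If some $a_i\ne-1$, then $R$ is the derivative of $X_iR/(a_i+1)$ along a vector of $\KK^d$. By Stokes' formula, $F$ is a $\KK$-linear combination of similar integrals over the facets, taken in rational coordinates. So $F\in\cL_{d-1}$.

Otherwise $R=1/(X_1\cdots X_d)$ with good forms $X_i=\ell_i+\delta_i\lambda$. Then $\partial_\lambda R=\sum_i\delta_i\,\partial R/\partial X_i$ is again a derivative along a vector of $\KK^d$, so $F'\in\cL_{d-1}$. If some $\delta_i=1$, then $F\to0$ as $\lambda\to+\infty$, and (H1) and (H2) give $F\in\cL_d$. If all $\delta_i=0$, then $F$ is a constant. It is the limit as $\lambda\to0^+$ of the integral obtained by changing $\delta_1$ to $1$, so it lies in $\cH_d$ by (H2).
\end{proof}

\end{document}
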